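\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\hy}{\mathbb{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\area}{area}

\begin{document}
\title{A short construction of minimal stretch maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thurston proved that two hyperbolic structures of finite area on a surface are related by a homeomorphism whose Lipschitz constant is the supremum of the length ratios of simple closed geodesics, and that they are joined by a geodesic made of finitely many stretch paths. This paper gives a short proof of both statements, cusps included.

An optimal map, not necessarily injective, is built one orbit at a time. It is then held fixed on the geodesics it stretches most, while the domain is stretched along them. When this can go no further, a limit of maps supplies one more such geodesic. No train tracks, derivatives of length or harmonic maps are needed.
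\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When one hyperbolic surface is mapped to a different one, something has to stretch. Closed geodesics give an evident lower bound for how much, since a map with Lipschitz constant $C$ cannot lengthen any of them by a factor greater than $C$. This raises a question:
\begin{itemize}
\item Are closed geodesics the only obstruction to finding a homeomorphism with a given Lipschitz constant?
\end{itemize}

Let $g$ and $h$ be complete hyperbolic structures of finite area on a connected surface $S$, which need not be compact or orientable. Write $L(g,h)$ for the infimum of the logarithms of the Lipschitz constants of homeomorphisms $(S,g)\to(S,h)$ homotopic to the identity, and put
$$
K(g,h)=\sup_\gamma\,\log\frac{\ell_h(\gamma)}{\ell_g(\gamma)},
$$
where $\gamma$ runs over the homotopy classes of closed geodesics and $\ell$ is geodesic length. Then $K\le L$. The main theorem of Thurston's paper \cite[Theorem 8.5]{Th} says that $K=L$, and that an extremal homeomorphism is obtained by following finitely many \emph{stretch paths}, which together form a geodesic in Teichm\"uller space. Simple closed geodesics suffice in the definition of $K$. We shall prove all of this; the precise statement is Theorem \ref{main}.

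Thurston's proof turns on a canonical lamination $\mu(g,h)$, and on the fact that it varies semicontinuously with $g$ and $h$. To get there he analyzes the tangent space of measured lamination space, differentiates length on it, and makes cut and paste estimates \cite[\S\S6--8]{Th}. Versions of the theorem for surfaces with boundary follow the same plan \cite{AD,HP}.

The most elementary alternative is due to Gu\'eritaud and Kassel \cite{GK}. In a much more general setting, they study the set of points which every optimal map stretches maximally, and show by refining the extension theorem of Kirszbraun and Valentine \cite{Ki,Va} that it is a lamination. From this analysis they obtain an equivariant extension theorem, and the equality of $e^K$ with the best Lipschitz constant of a map. Their maps need not be injective, so this gives neither the homeomorphism nor the stretch paths. For closed surfaces there are also analytic constructions of optimal maps, by Daskalopoulos and Uhlenbeck \cite{DU}, and of optimal homeomorphisms, by Pan and Wolf \cite{PW}. They yield further structure, at the price of a good deal of analysis.

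Two observations shorten the proof. The first is that the equivariant extension theorem can be proved directly, by adding one orbit at a time and looking at a longest maximally stretched pair. The second is that no canonical lamination is needed. We carry along a single optimal map, and keep it fixed on the geodesics it stretches maximally. A limit of maps with these fixed values may gain such geodesics, but cannot lose any. The Arzel\`a--Ascoli theorem then does the work of the uniqueness and semicontinuity theorems.

Several ingredients are borrowed, although we prove them here. Stretch maps, the area argument in Proposition \ref{rigid}, and the plan of stretching until a lamination grows are Thurston's. Extending a map by minimizing a ratio and comparing angles is the classical method for the Kirszbraun--Valentine theorem, and the use of that comparison to produce laminations comes from \cite{GK}. The statement of Proposition \ref{extension} is contained in \cite[Theorem 1.6 and Corollary 1.12]{GK}, and our proof of it is akin to White's argument for metric graphs (see \cite{FM}). We do not take up the other subjects of \cite{Th}, such as its later theorem that $\mu(g,h)$ is almost always a closed curve.

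\section{Extending Lipschitz maps}

The group $\Gamma=\pi_1(S)$ acts on the universal cover $\tilde S$, which each of $g$ and $h$ turns into a hyperbolic plane. From now on a \emph{map} from $g$ to $h$ means a $\Gamma$-equivariant map from $(\tilde S,g)$, or from a specified invariant subset, to $(\tilde S,h)$. Continuous maps on all of $\tilde S$ are the lifts of maps of $S$ homotopic to the identity. We use the same letter for a subset of $S$ and its preimage.

The geometry behind this section and the next is in one lemma.

\begin{lemma}[Angles shrink]\label{angles}
Let $f$ be $C$-Lipschitz on a subset of $\hy^2$, with $C>1$, and suppose that $f$ multiplies the distances from $x$ to two other points $p$ and $q$ by exactly $C$. Then the angle $\theta'=\angle f(p)f(x)f(q)$ is at most $\theta=\angle pxq$. If they are equal, they are $0$ or $\pi$.
\end{lemma}

\begin{proof}
In polar coordinates about $f(x)$, the contraction $(r,\varphi)\mapsto(r/C,\varphi)$ multiplies radial lengths by $1/C$, and circular lengths by $\sinh(r/C)/\sinh r<1/C$. It takes the segment $[f(p),f(q)]$ to a path of length at most $d(p,q)$, and strictly less if $0<\theta'<\pi$. This path joins the ends of a hinge with angle $\theta'$ and sides $d(x,p)$, $d(x,q)$. The distance between the ends of a hinge increases strictly with its angle.
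\end{proof}

A familiar trace argument converts lengths of closed geodesics into distances.

\begin{lemma}[Lengths control orbits]\label{orbits}
If $C\ge e^{K(g,h)}$, then for any $x,y\in\tilde S$ there is a constant $M$ such that $d_h(y,\gamma y)\le C\,d_g(x,\gamma x)+M$ for all $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
Represent the action on $(\tilde S,h)$ by real $2\times2$ matrices of determinant $\pm1$, up to sign. Then $d_h(y,\gamma y)=2\log\|\gamma\|+O(1)$ and $|\tr\gamma|\le2e^{\ell_h(\gamma)/2}$, where $\ell=0$ for parabolics and the identity. The group is not elementary, so it contains a basis $\gamma_1,\dots,\gamma_4$ for the space of matrices, and $\max_i|\tr(\gamma\gamma_i)|$ is a norm on that space. Hence
$$
d_h(y,\gamma y)\le\max_i\ell_h(\gamma\gamma_i)+O(1)\le C\max_i\ell_g(\gamma\gamma_i)+O(1),
$$
and $\ell_g(\gamma\gamma_i)\le d_g(x,\gamma x)+d_g(x,\gamma_ix)$.
\end{proof}

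\begin{proposition}[One orbit at a time]\label{extension}
Let $f$ be a $C$-Lipschitz map defined on an invariant set $A$, where $C\ge1$. If $A$ is empty, assume that $C\ge e^{K(g,h)}$. Then $f$ extends to a $C$-Lipschitz map on $\tilde S$.
\end{proposition}

\begin{proof}
If $A$ is not empty then $C\ge e^K$ automatically, since $\ell(\gamma)=\lim d(a,\gamma^na)/n$ for any point $a$. We may assume that $A$ is closed. It is enough to extend $f$ over one more orbit $\Gamma x$, since we can then run through a countable dense set and finish by continuity.

For $y\in\tilde S$, let $f_y$ be the extension sending $\gamma x$ to $\gamma y$, and put
$$
c(y)=\sup_p\frac{d_h(y,f_y(p))}{d_g(x,p)},\qquad p\in(A\cup\Gamma x)-\{x\}.
$$
By equivariance, $f_y$ is Lipschitz with constant $\max(C,c(y))$. The denominators are bounded away from zero. By Lemma \ref{orbits} for $p\in\Gamma x$, and the triangle inequality for $p\in A$, each ratio is at most
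\begin{equation}\label{far}
C+M/d_g(x,p),
\end{equation}
with $M$ locally bounded in $y$. So $c(y)$ is finite. It is lower semicontinuous, and it is proper, as one sees from two hyperbolic elements with no common fixed point. Let $y$ be a point where it takes its minimum value $c$, and suppose that $c>C$.

By \eqref{far}, only a compact set of points $p$ affects the supremum near $y$. Thus the set $T$ of points at which the ratio equals $c$ is compact and nonempty. For $p\in T$, let $w_p$ be the unit vector at $y$ pointing toward $f_y(p)$. These vectors do not lie in an open half-plane. For if $\langle v,w_p\rangle>0$ for all $p\in T$, then moving $y$ with velocity $v$ decreases all the corresponding numerators at a definite rate, and so decreases $c(y)$. Indeed, the rate is $\langle v,w_p\rangle$ when $p\in A$. When $p=\gamma x$, the point $\gamma^{-1}x$ is also in $T$, and the rate is $\langle v,w_{\gamma x}+w_{\gamma^{-1}x}\rangle$.

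Choose $p\in T$ as far from $x$ as possible. Choose $q,q'\in T$, possibly equal, whose directions are the nearest to $-w_p$ on either side. The three angles between $w_p$, $w_q$ and $w_{q'}$ add up to $2\pi$, while the three corresponding angles at $x$ add up to at most $2\pi$. By Lemma \ref{angles}, corresponding angles are equal, and each is $0$ or $\pi$. So one of $q,q'$, say $q$, is opposite to $p$ both in the domain and in the range. It follows that
$$
d_h(f_y(p),f_y(q))=c\,d_g(p,q)\qquad\text{and}\qquad d_g(p,q)>d_g(x,p).
$$
The points $p$ and $q$ are not both in $A$, since $c>C$. Translate one of them to $x$. The other goes to a point of $T$ farther from $x$ than $p$, a contradiction.
\end{proof}

\begin{proposition}[No stretch, no change]\label{rigid}
A $1$-Lipschitz map from $g$ to $h$ is an isometry.
\end{proposition}

\begin{proof}
Regard $f$ as a map of $S$. It takes short loops about a cusp to short loops about the same cusp. Since horoballs are convex, the geodesic homotopy from $f$ to the identity is proper. So $f$ has degree one mod $2$, and is onto.

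The two structures have the same area, and $f$ does not increase the area of any set. For a small closed disk $D$ it follows that $\area f(D)=\area D$, and that $f(D)\cap f(S-D)$ has area zero. The first fact shows that $f(D)$ is the whole disk of the same radius about the image of the center. The second then shows that $f$ is injective. A bijection which takes small disks onto disks in this way preserves small distances.
\end{proof}

Together these propositions show that if $g$ and $h$ are distinct in Teichm\"uller space, then $K(g,h)>0$, and there is a map from $g$ to $h$ with Lipschitz constant $e^{K(g,h)}$. We call such a map \emph{optimal}.

\section{Taut laminations}

We shall use the following textbook facts about geodesic laminations on a surface of finite area; see \cite[Chapter I.4]{CEG}, \cite{PH} and \cite{Bo}.
\begin{itemize}
\item A lamination has area zero. Cutting along it leaves a surface of finite area with finitely many geodesic sides and spikes.
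\item A nonempty compact lamination has a \emph{completion}: one can add finitely many isolated leaves so that the complement consists of ideal triangles.
\item The length of a strictly increasing chain of laminations is bounded in terms of $S$. In particular, a lamination has finitely many minimal sublaminations.
\item A nonempty compact lamination contains the support of a measured lamination. Length is continuous on the space of compactly supported measured laminations, and weighted unions of disjoint simple closed geodesics are dense in that space.
\end{itemize}

Let $f$ be a $C$-Lipschitz map with $C>1$. Call a geodesic segment or line in $\tilde S$ \emph{taut} if $f$ multiplies all distances along it by $C$. A segment is taut as soon as the distance between its ends is multiplied by $C$.

\begin{lemma}[No branching]\label{branch}
If a taut geodesic meets another at an interior point of the latter, they lie on the same line.
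\end{lemma}

\begin{proof}
The two adjacent angles add up to $\pi$ both in the domain and in the range. By Lemma \ref{angles} neither changes, so they are $0$ and $\pi$.
\end{proof}

Let $\lambda(f)$ be the union of the taut lines whose images in $S$ are bounded. These images cross neither themselves nor each other. A geodesic which goes deep into a cusp and comes out again does cross itself, so they all lie in one compact set. Since tautness passes to limits, $\lambda(f)$ is a compact lamination, possibly empty.

\begin{lemma}[Long segments give a leaf]\label{long}
Suppose there are segments $I_n=[x_n,y_n]$, with ends over a compact subset of $S$, whose lengths $|I_n|$ tend to infinity and for which $d_h(f(x_n),f(y_n))/|I_n|\to C$. Then $\lambda(f)$ is not empty.
\end{lemma}

\begin{proof}
Define the \emph{defect} of $[x,y]$ to be $C\,d_g(x,y)-d_h(f(x),f(y))\ge0$. The defects of non-overlapping subsegments add up to at most the defect of the whole, which for $I_n$ is $o(|I_n|)$.

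Choose horoball neighborhoods of the cusps which miss the given compact set. On each boundary horocycle, $f$ is within a bounded distance of an isometry conjugating the two parabolic actions. An excursion of length $t$ into a horoball therefore has defect at least $(C-1)t-O(1)$. It follows that for a suitable compact $Q\subset S$, the part of $I_n$ outside $Q$ has length $o(|I_n|)$.

Fix $R$, and cut $I_n$ into pieces of length $R$ and a remainder. For a suitable piece, the defect and the length outside $Q$ both tend to zero as $n\to\infty$. A limit of translates of these pieces is a taut segment of length $R$ in $Q$. Now let $R\to\infty$ and take another limit.
\end{proof}

\begin{corollary}[Simple curves suffice]\label{simple}
If $g\ne h$ and $f$ is optimal, then $\lambda(f)$ is not empty. The number $e^{K(g,h)}$ is the maximum of $\ell_h/\ell_g$ over measured laminations, and its supremum over simple closed geodesics.
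\end{corollary}

\begin{proof}
All closed geodesics meet a fixed compact set. Apply Lemma \ref{long} to segments which run many times around closed geodesics whose length ratios approach $e^K$.

The map $f$ takes each leaf of $\lambda(f)$ to the corresponding geodesic for $h$, multiplying length by $e^K$. So a measured lamination supported in $\lambda(f)$ has length ratio $e^K$. The rest follows from continuity and density, since the ratio for a weighted union of curves is at most the largest ratio for a component.
\end{proof}

The next lemma serves only to match our statement with Thurston's. A compact lamination is \emph{chain recurrent} if each of its unit tangent vectors lies on arbitrarily fine periodic pseudo-orbits of the flow along its leaves. His $\mu(g,h)$ is the union of the chain recurrent laminations $\nu$ whose leaves are taut for some locally $e^K$-Lipschitz map $u$ defined near $\nu$. Compare \cite[\S9]{GK}.

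\begin{lemma}[$\mu(g,h)$ is always taut]\label{chain}
If $g\ne h$ and $f$ is optimal, then $\mu(g,h)\subset\lambda(f)$.
\end{lemma}

\begin{proof}
Let $\nu$ and $u$ be as above, and let $v$ be a unit vector tangent to a leaf $l$ of $\nu$ at $x$. Take the Busemann function which increases toward the forward end of $u(l)$ and vanishes at $u(x)$, and let $b(v)$ be its value at $f(x)$. Then $b$ is continuous, $\Gamma$-invariant, and nonincreasing along the flow. A leaf along which $b$ is constant is taut for $f$.

The function $b$ is constant on each of the finitely many minimal sets. If it drops along the forward orbit of $v$, it drops past some value $a<b(v)$ not taken on any of them. No forward orbit stays in $b^{-1}(a)$, so by compactness the flow for some fixed time takes $\{b\le a\}$ into a compact subset of $\{b<a\}$. A fine pseudo-orbit starting at $v$ then cannot keep returning to $v$, contrary to chain recurrence.
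\end{proof}

\section{Stretching along a lamination}

Homeomorphisms will come from Thurston's stretch maps, which we now construct. Their inverses are not Lipschitz, so some care is needed in carrying an estimate across a lamination. One lemma covers every occasion.

\begin{lemma}[Gluing across a null set]\label{glue}
Let $\Omega\subset\hy^2$ be open, and $N\subset\Omega$ a relatively closed set of area zero. Let $\sigma:\Omega\to\hy^2$ be a Lipschitz embedding, and let $u:\Omega\to\hy^2$ be continuous and Lipschitz on $N$. If $u\circ\sigma^{-1}$ is locally $c$-Lipschitz off $\sigma(N)$, then it is locally $c$-Lipschitz everywhere.
\end{lemma}

\begin{proof}
Include a given geodesic segment $\alpha_0$ of $\sigma(\Omega)$ in a family of segments $\alpha_t$, the level sets of a smooth function $\tau$. By the coarea formula \cite[3.2.11]{Fe} for the Lipschitz function $\tau\circ\sigma$, the set $N\cap\sigma^{-1}(\alpha_t)$ has one-dimensional Hausdorff measure zero for almost every $t$. So does its image under $u$. For such $t$, the connected set $u(\sigma^{-1}(\alpha_t))$ has measure, and hence diameter, at most $c\,|\alpha_t|$. Let $t\to0$.
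\end{proof}

Three mutually tangent horocycles divide an ideal triangle into a compact central region and three \emph{corners}. A corner has coordinates $t\ge0$ (the depth) and $0\le v\le1$, with metric $dt^2+e^{-2t}dv^2$. For $s\ge1$, take the homeomorphism of the triangle which is the identity in the center and $(t,v)\mapsto(st,v)$ in the corners. Pulling back by it gives the \emph{stretched metric}, which in a corner is
\begin{equation}\label{metric}
s^2dt^2+e^{-2st}dv^2 .
\end{equation}

\begin{proposition}[Stretch paths exist]\label{stretch}
Let $\mu$ be a lamination on $(S,g)$ whose complement consists of ideal triangles. For each $s\ge1$ there is a unique hyperbolic structure $g_s$ which is the stretched metric on each triangle, and for which the identity $(S,g)\to(S,g_s)$ is Lipschitz. It is complete and of finite area. The identity is $s$-Lipschitz, and the leaves of $\mu$ are taut for it. The developing map of $g_s$ can be chosen to vary continuously with $s$.
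\end{proposition}

\begin{proof}
Near each $p\in\mu$ we need a Lipschitz embedding in $\hy^2$ which is isometric off $\mu$ for the stretched metric. We treat the two sides of the leaf through $p$ separately. Each half chart will send this leaf to a geodesic at speed $s$, so the halves will fit together. On a side where a triangle abuts the leaf, use the homeomorphism above.

On a side where none does, a small half-disk misses the central regions. It is foliated by leaves of $\mu$ and by the geodesics $v=\text{const}$ of the corners. Disjoint geodesic segments of definite length have directions which vary in a Lipschitz way, so there is an orthogonal trajectory $\beta(y)$ from $p$, of unit speed and of class $C^{1,1}$. Let $x$ be signed distance from $\beta$ along the geodesics. Normal coordinates $(x,y)$ about a $C^{1,1}$ curve are bi-Lipschitz on a small box. Off a closed null set of values of $y$, the curve $\beta$ is a horocycle in some corner, of depth $t(y)$ and signed curvature $\kappa(y)=\pm1$. The depth of $(x,y)$ is $t(y)+\kappa x$, and the original and stretched metrics are
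$$
dx^2+e^{-2\kappa x}dy^2\qquad\text{and}\qquad dX^2+e^{-2\kappa X}dY^2,
$$
where
$$
X=sx,\qquad Y=\int_0^y e^{-(s-1)t(\eta)}\,d\eta .
$$
The change of variables is a Lipschitz homeomorphism. Regard $\kappa$ as a bounded measurable function of $Y$, and solve the Frenet equations to get a $C^{1,1}$ curve in $\hy^2$ with arc length $Y$ and curvature $\kappa$. In normal coordinates about this curve, the metric of $\hy^2$ is $dX^2+e^{-2\kappa X}dY^2$. This gives the half chart.

By Lemma \ref{glue} with $c=1$, any two charts of the required kind differ locally by an isometry. So they define a hyperbolic structure, and it is unique. In a cusp the same formulas hold with $\beta$ a closed horocycle and $\kappa=1$, so cusps remain cusps. The identity has derivative of norm at most $s$ almost everywhere, and it takes leaves of $\mu$ to geodesics at speed $s$. Finally, the charts vary continuously with $s$, as one sees by writing the Frenet equations in the parameter $y$. Hence so do the developing maps.
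\end{proof}

The family $g_s$, with parameter $\log s$, is the \emph{stretch path} along $\mu$. Uniqueness shows that $(g_s)_{s'}=g_{ss'}$. We shall use continuity in its usual equivalent form: as $s\to1$, there are $(1+o(1))$-bi-Lipschitz homeomorphisms $(S,g_s)\to(S,g)$ which converge to the identity uniformly on compact sets. (Deform a fundamental polygon along with the holonomy.)

\section{Stretching one surface into another}

Stretching the domain by a factor $s$ along a taut lamination ought to lower the Lipschitz constant from $C$ to $C/s$. Only a new taut leaf can prevent this.

\begin{proposition}[Stretch or grow]\label{grow}
Let $f$ be a $C$-Lipschitz map from $g$ to $h$, with $C>1$. Let $\lambda$ be a nonempty sublamination of $\lambda(f)$, and $g_s$ the stretch path along a completion $\mu$ of $\lambda$. Suppose there are numbers $s>1$ arbitrarily near $1$ for which $f|_\lambda$ is not $(C/s)$-Lipschitz from $g_s$ to $h$. Then there is a $C$-Lipschitz map $F$ from $g$ to $h$ such that $\lambda(F)$ strictly contains $\lambda$.
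\end{proposition}

First we check that nothing goes wrong close to $\lambda$. The reason is that spikes narrow faster in $h$ than in $g_s$.

\begin{lemma}[No obstruction nearby]\label{near}
There is a map $u$, defined on a neighborhood $U$ of $\lambda$ and equal to $f$ on $\lambda$, which is locally $(C/s)$-Lipschitz from $g_s$ to $h$ for every $s\in[1,\sqrt C]$.
\end{lemma}

\begin{proof}
Cut $S$ along $\lambda$. Give each spike coordinates $t\ge0$, $0\le v\le a$, with $g=dt^2+e^{-2t}dv^2$. For large $t$ the spike is made of finitely many corners of $\mu$, whose depths differ from $t$ by constants. By \eqref{metric}, there we have
$$
g_s\ge s^2dt^2+m\,e^{-2st}dv^2
$$
with $m>0$ independent of $s\in[1,\sqrt C]$. The two sides are sent by $f$ to geodesics of speed $C$, and the distance between $f(t,0)$ and $f(t,a)$ tends to zero. So there are horocyclic coordinates of the same form in the range, such that $f(t,0)=(Ct,0)$ and $f(t,a)=(Ct,b)$ for some $b$. Choose a smooth function $\psi$ on $[0,a]$ which is $0$ near $0$ and $b$ near $a$, and set $u(t,v)=(Ct,\psi(v))$. Then
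$$
u^*h=C^2dt^2+e^{-2Ct}\psi'(v)^2dv^2\le(C/s)^2g_s
$$
for $t\ge t_0$, with $t_0$ independent of $s$. We use this formula on the part $t\ge t_0$ of each spike.

A compact part of the boundary of the cut surface remains. Retract a thin collar of it to the boundary, by sliding along the horocycles of the corners and collapsing each piece of a central region to its vertex on the boundary. (At a closed side, the corners spiral in, and their horocycles join up into arcs ending on that side.) On the collar, let $u$ be this retraction followed by $f$. Then $u^*h$ is $C^2dt^2$ in the corners and zero in the central regions, so again $u^*h\le(C/s)^2g_s$. The two definitions agree where they meet, because $\psi$ is constant near its ends.

The spike ends, the collar and $\lambda$ make up a neighborhood of $\lambda$ in $S$. On the cut surface, the distance between $u$ and $f$ vanishes on the boundary and tends to zero in the spikes. So $u$ extends continuously by $f$ on $\lambda$. Apply Lemma \ref{glue}, with $N=\lambda$ and $\sigma$ the identity from $g$ to $g_s$.
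\end{proof}

\begin{proof}[Proof of Proposition \ref{grow}]
Take a sequence $s_n\to1$ of the given numbers. Write $g_n=g_{s_n}$, and let $C_n>C/s_n$ be the Lipschitz constant of $f|_\lambda$ from $g_n$ to $h$. There is an $\epsilon>0$ such that for large $n$, the set $U$ contains the $\epsilon$-neighborhood of $\lambda$ for $g_n$. By Lemma \ref{near}, pairs of points of $\lambda$ at $g_n$-distance less than $\epsilon$ are stretched by at most $C/s_n$. For the other pairs we use continuity of the stretch path, which gives $d_g\le(1+o(1))\,d_{g_n}+o(1)$ uniformly on $\lambda$. It follows that $C_n\to C$.

By Proposition \ref{extension}, extend $f|_\lambda$ to a $C_n$-Lipschitz map $F_n$ from $g_n$ to $h$. For fixed $n$, take pairs of points of $\lambda$ whose stretch tends to $C_n$. They are eventually at least $\epsilon$ apart. If their distances are bounded, pass to a limit of translates; otherwise apply Lemma \ref{long}. We get a geodesic $\alpha_n$, taut for $F_n$, which is either a segment with both ends on $\lambda$ or a leaf of $\lambda(F_n)$. Its image in $S$ does not cross itself, so it lies in a compact set independent of $n$.

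The maps $u$ and $F_n$ agree at the ends of $\alpha_n$ if it is a segment, and stay a bounded distance apart along it if it is a line. Since $C_n>C/s_n$, it is impossible for $\alpha_n$ to lie in $U$. Choose $z_n\in\alpha_n-U$.

The maps $F_n$ are $s_nC_n$-Lipschitz for $g$, and they all agree on $\lambda$. After translating $\alpha_n$ and passing to a subsequence, $F_n$ converges to a $C$-Lipschitz map $F$ equal to $f$ on $\lambda$, the points $z_n$ converge to a point $z\notin\lambda$, and $\alpha_n$ converges to a $g$-geodesic $\alpha$ through $z$. This geodesic is taut for $F$, its image in $S$ is bounded, and its endpoints, if any, are on $\lambda$. But the leaves of $\lambda$ are also taut for $F$, so by Lemma \ref{branch}, $\alpha$ cannot meet them. Hence $\alpha$ is a complete line, and it is a new leaf.
\end{proof}

We can now finish the proof of Thurston's theorem.

\begin{theorem}[$K$ equals $L$]\label{main}
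Let $g$ and $h$ be complete hyperbolic structures of finite area on $S$, distinct in Teichm\"uller space.
\begin{itemize}
\item[(a)] There is a homeomorphism $(S,g)\to(S,h)$, homotopic to the identity, with Lipschitz constant $e^{K(g,h)}$. Thus
$$
L(g,h)=K(g,h)>0 .
$$
This Lipschitz constant is the supremum of $\ell_h/\ell_g$ over simple closed geodesics, and its maximum over measured laminations.
\item[(b)] There is a geodesic from $g$ to $h$, for $K$ and for $L$, which is a concatenation of stretch paths along laminations containing $\mu(g,h)$. Their number is bounded in terms of $S$.
\end{itemize}
\end{theorem}

\begin{proof}
We know that $C=e^{K(g,h)}$ is greater than $1$, and that there is an optimal map $f$. Corollary \ref{simple} gives the last sentence of (a), and shows that $\lambda=\lambda(f)$ is not empty.

Stretch $g$ along a completion of $\lambda$. The set of $s\in[1,C]$ for which $f|_\lambda$ is $(C/s)$-Lipschitz from $g_s$ to $h$ is closed and contains $1$. Let $s$ be its largest element, and use Proposition \ref{extension} to extend $f|_\lambda$ to a $(C/s)$-Lipschitz map from $g_s$ to $h$. If $s=C$, this map is an isometry by Proposition \ref{rigid}, and we stop. If $s<C$, the leaves of $\lambda$ are taut for it, and by the choice of $s$, Proposition \ref{grow} applies at $g_s$. It gives a $(C/s)$-Lipschitz map $F$ from $g_s$ to $h$ with $\lambda(F)\supsetneq\lambda$. Replace $g$, $C$, $f$, $\lambda$ by $g_s$, $C/s$, $F$, $\lambda(F)$, and repeat.

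The lamination grows at each repetition, so the process stops after a number of steps bounded in terms of $S$. The product of the stretch factors is the original $C$. Thus the identity from $g$ to the last structure is $C$-Lipschitz, and composing it with the final isometry proves (a).

Every lamination used contains the original $\lambda$, and hence contains $\mu(g,h)$ by Lemma \ref{chain}. Parametrize the whole path by the logarithm of the accumulated stretch factor. From time $t$ to a later time $t'$, the identity is $e^{t'-t}$-Lipschitz, and it multiplies the length of a measured lamination in $\lambda$ by exactly $e^{t'-t}$. So $K=L=t'-t$ for these two structures, which proves (b).
\end{proof}

\end{document}
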